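\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\erf}{\operatorname{erf}}

\begin{document}
\title{Memory of amorphous hopping insulators to all orders in the density of structural defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slow two-level systems dress the sites of a hopping insulator with polarons and make its conductance remember the gate voltage. The existing theory is of first order in the defect density $P_0$, although its expansion parameter grows as $P_0\ln t$. We sum all orders in this parameter. For any temperature and any sequence of gate steps, the density of states is an ordered product of explicit integral operators, and we prove a bound on the error. The polaron gap widens as $\ln^2t$, and the logarithmic relaxation of the hopping exponent crosses over to growth as $\ln^2t/\ln\ln t$. In a two-dip experiment at low temperature the old gap moves away from the new one and is erased according to a law that contains no coupling constant.
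\end{abstract}
\maketitle

\section{Introduction}

Insulating films of indium oxide, granular aluminum and amorphous NbSi remember the gate voltage at which they have been kept.\cite{Exp,Vaknin,Grenet,NbSi} Their conductance develops a dip around that voltage, and the dip deepens roughly as the logarithm of time. When the voltage is moved, a second dip grows while the first one fades. In \textit{intrinsic} theories the slow variables are the interacting electrons themselves.\cite{MI,Lebanon,Amir,Meroz} In \textit{extrinsic} theories they belong to the atomic matrix.\cite{Adkins,Grenet} Which mechanism dominates in a given film remains under debate.\cite{Ovadyahu08,NbSi}

Burin, Kozub, Galperin and Vinokur\cite{BKGV} gave the extrinsic mechanism a microscopic form. In their model a localized electron polarizes the nearby two-level systems (TLS),\cite{AHVP} and the resulting polaron depletes the density of states (DOS) near the Fermi level. Keeping one TLS per site, they found $\delta g/g_0\propto-P_0|\varepsilon|^{-1/2}\ln t$ and estimated the change of conductance from it. The approach was later applied to many-electron fluctuators and to the two-dip experiment,\cite{KGVB} and the dip has also been related to the slow part of the dielectric constant.\cite{BK} These treatments are perturbative in the fluctuator density. The correction $\delta g$, however, grows without limit with time, and eventually it makes the DOS negative.

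What is known beyond first order concerns the ground state. Soft dipoles deplete the DOS of a Coulomb glass exponentially.\cite{Efros76} Baranovskii, Shklovskii and Efros\cite{BSE} showed that their collective action gives $\ln g\propto-1/|\varepsilon|$, up to logarithms. The crossover to this asymptote has been modeled by an interpolating function.\cite{ESS} We know of no corresponding result for a sample with a gate history. The difficulty is that all TLS near a site interact through its occupation, so they do not relax independently.

Here we solve the model of Ref.~\onlinecite{BKGV} to all orders in $P_0\ln t$. The main result is
\[
g=g_0\,\cK_1\cK_2\cdots\cK_m1 ,
\]
with one explicit integral operator for each stage of the gate history and the most recent stage on the left. We derive it from the master equation of the whole polaron cloud, with the error bound (\ref{eq:main}). Its first-order term is the result of Ref.~\onlinecite{BKGV}. The higher orders change the relaxation law and make the dips act on each other.

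Two known ideas enter. Nested conditional equilibria are the standard description of variables with widely separated time scales.\cite{CK,AGP} In our case the relaxation times fill an interval without gaps, so the nested form needs a separate proof. Also, the kernel of $\cK$ turns out to be the function $P(E)$ of dynamical Coulomb blockade.\cite{IN} We show that the classical TLS ensemble generates exactly this function, and we then use its known properties.\cite{MAG}

The plan is as follows. Section~\ref{sec:model} states the model. The nonequilibrium DOS is derived in Sec.~\ref{sec:dos}. Section~\ref{sec:exp} applies it to the conductance and to the two-dip experiment and gives numerical estimates. Section~\ref{sec:concl} discusses the scope of the results.

\section{Which assumptions are needed?}
\label{sec:model}

We keep the physical setting of Ref.~\onlinecite{BKGV} and put $k_B=1$. The temperature exceeds the Coulomb gap, so that the electron-electron interaction can be dropped. The TLS do not interact with each other directly, and each site is treated with its own independent cloud of TLS. The electrons equilibrate faster than any of the TLS considered. The sites are placed at random, and their bare energies $\phi$ have a constant density $g_0$.

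A site with occupation $n=0,1$ and its cloud, with states $s_j=0,1$, have the energy
\begin{equation}
H=n(\varepsilon-\mu)+\sum_j\Delta_js_j,\qquad \varepsilon=\phi+\sum_jU_js_j .
\label{eq:H}
\end{equation}
Here $\mu$ is the chemical potential, and the states are labeled so that $U_j>0$. By the DOS $g(\varepsilon)$ we mean the density of the instantaneous energies $\varepsilon$.

The TLS form a Poisson ensemble with density $P_0\,d^3r\,d\Delta\,d\tau/\tau$. Their relaxation times lie in $\tau_{\min}<\tau<\tau_{\max}$, and we write $L=\ln(\tau_{\max}/\tau_{\min})$. The couplings enter only through the function $V(u)$, defined as $P_0$ times the mean volume in which $U>u$. For randomly oriented dipoles $\mathbf d$ in a medium with dielectric constant $\kappa$ one has $U=e|\mathbf d\cdot\mathbf r|/\kappa r^3$ and
\begin{equation}
V(u)=\frac{A}{u^{3/2}},\qquad A=\frac{8\pi}{15}P_0\left(\frac{ed}{\kappa}\right)^{3/2}.
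\label{eq:V}
\end{equation}
The finite localization length $a$ cuts this law off at some $U_{\max}$. The main result holds for any $V$ that vanishes above $U_{\max}$ and has a finite value of
\begin{equation}
\alpha=\frac2T\int_0^\infty uV(u)\,du .
\label{eq:alpha}
\end{equation}
This is the dimensionless coupling per unit of $\ln\tau$. The first-order theory is an expansion in $\alpha L$. We need only $\alpha\ll1$, while $\alpha L$ may take any fixed value.

Let $f(x)=1/(1+e^{x/T})$. Next to an empty site, TLS $j$ has the equilibrium distribution $p_j(1)=1-p_j(0)=f(\Delta_j)$. Next to an occupied site it has $q_j(1)=1-q_j(0)=f(\Delta_j+U_j)$. After summation over the fast variable $n$, the Gibbs weight of the cloud is proportional to
\begin{equation}
w_\mu(\varepsilon)\prod_jp_j(s_j),\qquad w_\mu(\varepsilon)=1+e^{(\mu-\varepsilon)/T}.
\label{eq:gibbs}
\end{equation}

We let TLS $j$ jump into the state $s$ at the rate $b_j\,p_j(s)/\tau_j$. The factor $b_j$ may depend on $\phi$, on $\mu$ and on the configuration of the whole cloud. We assume only detailed balance with respect to (\ref{eq:gibbs}) and that $b^{-1}\le b_j\le b$ for some constant $b$. The simplest example is a TLS that relaxes toward $p_j$ or $q_j$ according to the momentary occupation. Its rate is
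\begin{equation}
\frac{[1-f(\varepsilon-\mu)]\,p_j(s)+f(\varepsilon-\mu)\,q_j(s)}{\tau_j},
\label{eq:rate}
\end{equation}
which meets both conditions with $b=e^{U_{\max}/T}$.

The gate prescribes $\mu(t)$. We number the stages of its history backward from the moment of observation. Stage $k=1,\dots,m$ has chemical potential $\mu_k$ and duration $t_k$. The sample starts in equilibrium, so $t_m=\infty$. Define $\bar t_0=\tau_{\min}$ and
\begin{equation}
\begin{split}
\bar t_k&=\min\{\tau_{\max},\,\max(\tau_{\min},t_1,\dots,t_k)\},\\
\ell_k&=\ln(\bar t_k/\bar t_{k-1}).
\end{split}
\label{eq:ell}
\end{equation}
A stage that is followed by a longer one has $\ell_k=0$.

To make each cloud finite we omit the TLS with $U<\eta$ or $|\Delta|>1/\eta$. All bounds below are uniform in $\eta$, and we let $\eta\to0$ at the end.

\section{Electron density of states to all orders in the electron-TLS interaction}
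\label{sec:dos}

We first construct a family of nonequilibrium states of one cloud. Then we show that the kinetics keeps the cloud close to this family, and finally we average over the disorder. Until Eq.~(\ref{eq:J}) we set $T=1$. Angular brackets denote the average over the product distribution $\prod_jp_j(s_j)$, and every other distribution is specified by its density with respect to this one. Constants $C$ depend only on $m$, $b$, $U_{\max}/T$ and an upper bound on $\alpha L$.

\textit{Layered states.} Fix $\phi$ and the parameters of the cloud, and introduce
\begin{equation}
X_j=\ln\frac{p_j(s_j)}{q_j(s_j)},\qquad \langle e^{-X_j}\rangle=1 .
\label{eq:X}
\end{equation}
Since $X_j-U_js_j$ does not depend on $s_j$, a shift of $\phi$ gives $\varepsilon=\phi+Z$ with $Z=\sum_jX_j$. The shift leaves the uniform distribution of $\phi$ unchanged. Put
\begin{equation}
R_\mu(\phi,Y)=\frac{w_\mu(\phi+Y)}{w_\mu(\phi)}=1+f(\phi-\mu)(e^{-Y}-1).
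\label{eq:R}
\end{equation}
This function lies between $e^{-|Y|}$ and $e^{|Y|}$, and it obeys
\begin{equation}
R_\mu(\phi,Y)\,R_\mu(\phi+Y,Y')=R_\mu(\phi,Y+Y').
\label{eq:chain}
\end{equation}
By Eqs.~(\ref{eq:gibbs}) and (\ref{eq:X}), the normalized equilibrium density is $\pi=R_\mu(\phi,Z)$.

Number the TLS from the slowest to the fastest. Give each a label $\mu(j)$ that is a piecewise constant function of $\tau_j$ with at most $m$ pieces, which we call layers. The corresponding \textit{layered state} is
\begin{equation}
\rho=\prod_jR_{\mu(j)}(\phi_j,X_j),\qquad \phi_j=\phi+\sum_{i<j}X_i .
\label{eq:layered}
\end{equation}
Each factor averages to unity over its own $s_j$. Summing from the fastest TLS to the slowest therefore gives $\langle\rho\rangle=1$. By Eq.~(\ref{eq:chain}), the factors of one layer merge into a single $R$. In particular, a state with one layer is the equilibrium state.

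We shall need moment bounds. Let $\omega_j=p_j(0)p_j(1)$, $v_j=U_j^2\omega_j$ and $S=\sum_jv_j$. The variable $X_j$ has variance $v_j$ and satisfies $|X_j|\le U_{\max}$. Equation (\ref{eq:X}) gives
\[
0\le\langle X_j\rangle=\ln\langle e^{-(X_j-\langle X_j\rangle)}\rangle\le Cv_j .
\]
Hence $\langle e^{zX_j}\rangle\le e^{Cv_j}$ for each fixed real $z$, and $\langle e^{|zY|}\rangle\le2e^{CS}$ for any partial sum $Y$ of the $X_j$. We write $\Lambda$ for any bound of the form $Ce^{CS}$. By H\"older's inequality, every fixed moment of a product of a bounded number of factors $R^{\pm1}$ is at most $\Lambda$, uniformly in $\phi$ and in the labels.

\textit{Evolution during one stage.} Start from a layered state $\rho$ and hold the chemical potential at $\mu$ for a time $t$. Call the result $\rho_t$. Let $\rho'$ be the layered state in which the fast TLS, those with $\tau_j\le t$, are relabeled $\mu$, while the slow ones keep their labels. We show that
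\begin{equation}
\langle|\rho_t-\rho'|\rangle\le\Lambda\Big[\sum_jv_j\min\Big(\frac{\tau_j}{t},\frac{t}{\tau_j}\Big)\Big]^{1/2}.
\label{eq:stage}
\end{equation}

Take any function $\psi$ of the configuration with $|\psi|\le1$. Its expectation after the time $t$, as a function of the initial configuration, is $\psi_t=e^{-t\cH}\psi$. By detailed balance, $\cH$ is self-adjoint and nonnegative with the weight $\pi$, and its quadratic form is
\begin{equation}
\cE(\psi)=\langle\pi\psi\cH\psi\rangle=\sum_j\frac{\omega_j}{\tau_j}\big\langle\pi b_j(\nabla_j\psi)^2\big\rangle .
\label{eq:form}
\end{equation}
Here $\nabla_j\psi=\psi|_{s_j=1}-\psi|_{s_j=0}$. Since $\gamma e^{-2\gamma t}\le1/t$ for every eigenvalue $\gamma$ of $\cH$, we have $\cE(\psi_t)\le1/t$. Now write
\begin{equation}
\langle(\rho_t-\rho')\psi\rangle=\langle(\rho-\rho')\psi_t\rangle+\langle\rho'(\psi_t-\psi)\rangle .
\label{eq:split}
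\end{equation}

Consider the first term. The states $\rho$ and $\rho'$ share their slow factors. Adding the fast factors one at a time and using Eq.~(\ref{eq:R}), we get
\[
\rho-\rho'=\sum_{\rm fast}B_j\,(e^{-X_j}-1),\qquad |B_j|\le\rho_{<j}+\rho'_{<j}.
\]
Here $\rho_{<j}$ is the product (\ref{eq:layered}) restricted to $i<j$, and $B_j$ does not depend on $s_j$. The average of $(e^{-X_j}-1)\psi_t$ over $s_j$ equals $[q_j(1)-p_j(1)]\nabla_j\psi_t$, and $|q_j(1)-p_j(1)|\le(e^{U_j}-1)\omega_j$. The Cauchy-Schwarz inequality now gives
\begin{align}
|\langle(\rho-\rho')\psi_t\rangle|&\le C\sum_{\rm fast}U_j\omega_j\langle|B_j\nabla_j\psi_t|\rangle\nonumber\\
&\le C\Big[\sum_{\rm fast}v_j\tau_j\Big\langle\frac{B_j^2}{\pi b_j}\Big\rangle\Big]^{1/2}\cE(\psi_t)^{1/2}\nonumber\\
&\le\Lambda\Big[\sum_{\rm fast}v_j\tau_j/t\Big]^{1/2}.
\label{eq:fast}
\end{align}

For the second term put $h=\rho'/\pi$. The fast factors cancel in this ratio, so $h$ depends only on the slow TLS. Moreover, $\ln h$ is a sum of at most $2m+2$ terms of the form $\pm\ln w$, and each changes by at most $U_j$ when TLS $j$ flips. Thus $|\nabla_jh|\le CU_jh$ and $\cE(h)\le\Lambda\sum_{\rm slow}v_j/\tau_j$. Self-adjointness and the inequality $(1-e^{-\gamma t})^2\le\gamma t$ give
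\begin{align}
|\langle\rho'(\psi_t-\psi)\rangle|&=|\langle\pi\psi\,(e^{-t\cH}-1)h\rangle|\le[t\,\cE(h)]^{1/2}\nonumber\\
&\le\Lambda\Big[\sum_{\rm slow}v_jt/\tau_j\Big]^{1/2}.
\label{eq:slow}
\end{align}
Equations (\ref{eq:split})--(\ref{eq:slow}) prove Eq.~(\ref{eq:stage}). No gap in the spectrum of relaxation times was used.

\textit{The whole history.} The initial equilibrium is a layered state. Apply Eq.~(\ref{eq:stage}) to the stages $m-1,\dots,1$ in turn. A Markov evolution does not increase the distance $\langle|\rho-\tilde\rho|\rangle$ between two states, so the errors add. In the final layered state each TLS carries the label of the most recent stage that lasted at least $\tau_j$. Layer $k$ thus consists of the TLS with $\bar t_{k-1}<\tau_j\le\bar t_k$, and its logarithmic width is $\ell_k$.

Denote the average over clouds by a bar. Since $\int\omega\,d\Delta=1$, a unit interval of $\ln\tau$ contributes at most $\alpha$ to $\overline S$. The mean of the sum in Eq.~(\ref{eq:stage}) is therefore at most $2\alpha$. Because $v_j\le U_{\max}^2/4$, the Poisson average $\overline{e^{CS}}$ is at most $e^{C'\alpha L}$. By the Cauchy-Schwarz inequality, the mean distance between the true and the layered state is at most $C\sqrt\alpha$, for every $\phi$.

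To integrate over $\phi$ we also need a tail bound for the true state. During a stage, $\langle\pi(\rho/\pi)^r\rangle$ cannot grow for any $r\ge1$, by Jensen's inequality. Two applications of the Cauchy-Schwarz inequality turn this into $\langle\rho_{\rm end}^r\rangle\le\Lambda\langle\rho_{\rm start}^{4r}\rangle^{1/4}$. Iteration over the stages gives $\langle\rho^2\rangle\le\Lambda$, and hence $\langle\rho\,e^{|Z|}\rangle\le\Lambda$. In both the true and the layered state, the mean probability that $|\varepsilon-\phi|>K$ is thus at most $Ce^{-K}$.

Now take an energy interval $I$. The values of $\phi$ within a distance $K$ of $I$ contribute at most $Cg_0\sqrt\alpha\,(|I|+2K)$ to the error of the DOS integrated over $I$. The others contribute at most $Cg_0e^{-K}$. We choose $K=\ln(1/\alpha)$.

\textit{Disorder average of the layered state.} By Eq.~(\ref{eq:chain}), the layered state depends on the cloud only through the sums $Y_k$ of $X_j$ over the layers. It has no cloud-dependent normalization, which is what allows an exact average. Different layers are independent Poisson ensembles, so we need only the mean distribution $\cP_\ell(Y)$ of one sum under $\prod_jp_j$. The Poisson formula gives
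\[
\overline{\langle e^{-i\lambda Y}\rangle}=\exp\Big[\ell\int|dV(U)|\int d\Delta\,\langle e^{-i\lambda X}-1\rangle\Big].
\]
The limit $\eta\to0$ is harmless here, since $\langle e^{-i\lambda X}-1\rangle=O(v)$.

As $\Delta$ runs over the real line, $X(1)$ runs over $(0,U)$ and $X(0)$ runs over $(-U,0)$. For both values of $s$,
\[
\frac{dX(s)}{d\Delta}=p(1)-q(1)=p(s)\,\big|1-e^{-X(s)}\big| .
\]
Changing variables from $\Delta$ to $u=X(s)$, we obtain
\[
\int d\Delta\,\langle e^{-i\lambda X}-1\rangle=\int_{-U}^{U}du\,\frac{e^{-i\lambda u}-1}{|1-e^{-u}|}.
\]
We combine $u$ with $-u$, integrate over $U$ and restore $T$. With $N(u)=1/(e^{u/T}-1)$, the result is
\begin{equation}
\begin{split}
\int dY\,&\cP_\ell(Y)e^{-i\lambda Y}=e^{\ell J(\lambda)},\\
J(\lambda)=\int_0^\infty du\,V(u)\big\{&[1+N(u)](e^{-i\lambda u}-1)\\
&+N(u)(e^{i\lambda u}-1)\big\}.
\end{split}
\label{eq:J}
\end{equation}
This is the distribution of the energy given to a bath of quantum oscillators with spectral weight $\ell V(u)$, that is, the function $P(E)$ of Ref.~\onlinecite{IN}. Here the Bose factors come from the uniform distribution of the asymmetries of classical defects.

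Define the operator $\cK(\ell,\mu)$ by
\begin{equation}
(\cK h)(\varepsilon)=\int dY\,\cP_\ell(Y)\,\frac{w_\mu(\varepsilon)}{w_\mu(\varepsilon-Y)}\,h(\varepsilon-Y),
\label{eq:K}
\end{equation}
and put $\cK_k=\cK(\ell_k,\mu_k)$. In the layered state, layer 1 contributes the factor $w_{\mu_1}(\varepsilon)/w_{\mu_1}(\varepsilon-Y_1)$, layer 2 the factor $w_{\mu_2}(\varepsilon-Y_1)/w_{\mu_2}(\varepsilon-Y_1-Y_2)$, and so on. Its DOS is therefore $g_0\cK_1\cdots\cK_m1$.

We have proved the main result. \textit{For any temperature $T>0$, any history with $m$ stages, any energy interval $I$ and $\alpha\le1/2$,}
\begin{equation}
\int_Id\varepsilon\,\Big|\frac{g}{g_0}-\cK_1\cdots\cK_m1\Big|\le C\sqrt\alpha\,\Big(|I|+T\ln\frac1\alpha\Big).
\label{eq:main}
\end{equation}
\textit{The constant depends only on $m$, $b$, $U_{\max}/T$ and an upper bound on $\alpha L$. It does not depend on the $\mu_k$ or the $t_k$.}

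In the leading-logarithm limit, $L\to\infty$ at fixed $P_0L$, the error vanishes at least as fast as $L^{-1/2}\ln L$, and the kinetic factors $b_j$ drop out. From now on we work in this limit.

\textit{Continuous sweeps.} For the rates (\ref{eq:rate}) the result extends beyond step histories. The rate into $s_j=1$ increases with $\phi-\mu(t)$ and with the other $s_i$, and the rate into $s_j=0$ decreases with them. Suppose that two histories $\mu(t)$ and $\tilde\mu(t)$ never differ by more than $\delta$. The standard order-preserving coupling\cite{Liggett} then gives
\[
\tilde\varepsilon(\phi-\delta)\le\varepsilon(\phi)\le\tilde\varepsilon(\phi+\delta).
\]
The probability that $\tilde\varepsilon(\phi)\le E$ falls from 1 to 0 as $\phi$ grows, so a shift of $\phi$ by $\delta$ changes its integral over $\phi$ by $\delta$. The numbers of states in any interval thus differ by at most $2g_0\delta$. A history of bounded total variation can be approximated within $\delta$ by a number of steps that does not depend on $L$. The ordered product for this staircase therefore gives the number of states in any interval, with an error that vanishes when $L\to\infty$ and then $\delta\to0$.

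\textit{General properties.} The operator $\cK$ preserves positivity. The ratio of the $w$'s in Eq.~(\ref{eq:K}) equals $(1+z)y/(y+z)$, where $z=e^{(\mu-\varepsilon)/T}$ and $y=e^{-Y/T}$. This is concave in $y$, and $y$ has mean 1, so $\cK1\le1$. Hence $0<g\le g_0$ at every energy and for every history. Equations (\ref{eq:chain}) and (\ref{eq:J}) give $\cK(\ell+\ell',\mu)=\cK(\ell,\mu)\cK(\ell',\mu)$. It follows that $\cK(\ell,\mu)1$ is a nonincreasing function of $\ell$.

Next, $J(\lambda-i/2T)=-\Phi(\lambda)$, where
\begin{equation}
\Phi(\lambda)=\int_0^\infty du\,V(u)\,\frac{\cosh(u/2T)-\cos\lambda u}{\sinh(u/2T)} .
\label{eq:Phi}
\end{equation}
So $e^{-Y/2T}\cP_\ell(Y)$ is an even function with Fourier transform $e^{-\ell\Phi}$. The operator $\cK$ divides by $\cosh[(\varepsilon-\mu)/2T]$, convolves with this function, and multiplies by the same hyperbolic cosine. It is thus symmetric under reflection about $\mu$. Together with Eq.~(\ref{eq:K}) this shows that $\cK1\to1$ as $|\varepsilon-\mu|\to\infty$. Below we take the initial level $\mu_m$ to be remote, so that its factor drops out.

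After a time $\tau_{\min}<t<\tau_{\max}$ at $\mu=0$ we then have $\ell=\ln(t/\tau_{\min})$ and
\begin{equation}
\frac{g(\varepsilon,t)}{g_0}=T\cosh\frac{\varepsilon}{2T}\int_{-\infty}^{\infty}d\lambda\,\frac{\cos\lambda\varepsilon}{\cosh\pi T\lambda}\,e^{-\ell\Phi(\lambda)} .
\label{eq:single}
\end{equation}
To first order in $\ell$, Eqs.~(\ref{eq:R}), (\ref{eq:J}) and (\ref{eq:K}) give $g/g_0=1-\ell D(\varepsilon)$ with
\begin{align}
D(\varepsilon)&=\int_0^\infty du\,V(u)\,[f(\varepsilon-u)-f(\varepsilon+u)]\nonumber\\
&=T\int|dV(U)|\,\ln\frac{\cosh(\varepsilon/T)+\cosh(U/T)}{\cosh(\varepsilon/T)+1}.
\label{eq:first}
\end{align}
This is exactly Eq.~(12) of Ref.~\onlinecite{BKGV}.

\textit{Dipolar coupling at low temperature.} The operators remain well defined as $U_{\max}\to\infty$. For the law (\ref{eq:V}) the only energy scale besides $T$ is then
\begin{equation}
\varepsilon_P(\ell)=\pi A^2\ell^2 .
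\label{eq:eP}
\end{equation}
Equation (\ref{eq:single}) becomes identical to the tunneling DOS of a diffusive wire, Eq.~(14) of Ref.~\onlinecite{MAG}, with their energy $\epsilon^*$ replaced by $\varepsilon_P$. Their saddle-point evaluation gives $\ln[g(0)/g_0]\simeq-1.07\sqrt{\varepsilon_P/T}$ for $\varepsilon_P\gg T$. In our problem this is a power-law decay in time, with the exponent $1.9A/\sqrt T$.

By Eq.~(\ref{eq:J}), $Y$ is the sum of two independent variables. The terms containing $N(u)$ describe a symmetric variable whose variance is proportional to $\varepsilon_P^{1/2}T^{3/2}$. The remaining term describes a positive polaron shift $W$ with Laplace transform $\exp(-2\sqrt{\varepsilon_Pz})$. This is the L\'evy distribution,
\begin{equation}
\Pr(W<\varepsilon)=\erfc\sqrt{\varepsilon_P/\varepsilon}.
\label{eq:levy}
\end{equation}
Equivalently, $W=2\varepsilon_P/G^2$ with $G$ a standard Gaussian variable. As $T\to0$, $\cP_\ell$ converges in $L^1$ to the density of $W$. For $\varepsilon>\mu$, the ratio of the $w$'s in Eq.~(\ref{eq:K}) is at most 2 and tends to $\theta(\varepsilon-\mu-Y)$. The case $\varepsilon<\mu$ follows by reflection.

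The ordered product then reduces to a simple rule. Draw independent shifts $W_k$ from Eq.~(\ref{eq:levy}) with the scales $\varepsilon_P(\ell_k)$. Start at $\varepsilon$ and, for $k=1,2,\dots$, move by $W_k$ toward $\mu_k$. \textit{Then $g(\varepsilon)/g_0$ is the probability that no step reaches its target $\mu_k$.} For one stage at $\mu=0$,
\begin{equation}
g(\varepsilon,t)=g_0\,\erfc\Big[A\sqrt{\frac{\pi}{|\varepsilon|}}\,\ln\frac{t}{\tau_{\min}}\Big].
\label{eq:erfc}
\end{equation}
At $|\varepsilon|\gg\varepsilon_P$ this gives the correction $-2A\ell|\varepsilon|^{-1/2}$ of Ref.~\onlinecite{BKGV}, where our coefficient includes a factor $2/5$ from the average over orientations. At $|\varepsilon|\ll\varepsilon_P$ it has the collective form $e^{-\varepsilon_P/|\varepsilon|}$ of Ref.~\onlinecite{BSE}, now with a width that grows as $\ln^2t$.

The rule also shows that no history depletes the DOS more than staying at rest. Fix the shifts. Step $k$ discards an interval of length $2W_k$ and maps the rest of the energy axis one-to-one onto the whole axis, preserving length. The discarded starting points thus have total length $2W$, where $W=\sum_kW_k$. Of any set $\Omega$ of length $2E$, a part of length at least $2(E-W)_+$ survives; here $y_+=\max(y,0)$. The sum $W$ obeys Eq.~(\ref{eq:levy}) with $\ell=\sum_{k<m}\ell_k$. Averaging over it gives
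\begin{equation}
\int_\Omega g\,d\varepsilon\ \ge\ g_0\int_{-E}^{E}d\varepsilon\,\erfc\sqrt{\varepsilon_P(\ell)/|\varepsilon|}.
\label{eq:rest}
\end{equation}
Equality holds when the gate is held fixed and $\Omega$ is an interval centered at the Fermi level.

\section{Analysis of gate-voltage experiments}
\label{sec:exp}

The TLS are frozen on the time scale of a hop, so the electrons move without their clouds. The sites form a Poisson ensemble with DOS $g(\varepsilon)$ and are joined by Miller-Abrahams conductances proportional to $e^{-\xi_{ij}}$, where
\[
\xi_{ij}=\frac{2r_{ij}}{a}+\frac{|\varepsilon_i|+|\varepsilon_j|+|\varepsilon_i-\varepsilon_j|}{2T}.
\]
Energies are counted from the current Fermi level. Lowering $g$ removes sites, which cannot raise the conductance of a resistor network. The properties of $\cK$ therefore imply two statements at any temperature and coupling. The conductance never exceeds its value without TLS. After a large gate step of either sign it decreases monotonically with time.

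To exponential accuracy $\sigma=\sigma_0e^{-\xi_c}$, where $\xi_c$ is the threshold at which the bonds with $\xi_{ij}\le\xi$ percolate.\cite{AHL,ESbook} This threshold is continuous in the limits we use. Indeed, the sites are uniformly distributed in the variable $y=\int_0^\varepsilon d\varepsilon'\,g/g_0$. If $g$ converges locally in $L^1$ to an almost everywhere positive function, then $\varepsilon(y)$ converges locally uniformly, and so do all the relevant $\xi_{ij}$.

Let $\xi_M=(T_M/T)^{1/4}$ be the Mott threshold for $g=g_0$, and let $\varepsilon_h=T\xi_M$. We consider $\xi_M\gg1$ at fixed
\[
x=\varepsilon_P/\varepsilon_h ,
\]
so that the low-temperature DOS applies. We measure energies in units of $\varepsilon_h$ and lengths in units of $a\xi_M/2$. The bare DOS then becomes a pure number $\tilde g$, and the threshold becomes $F=\xi_c/\xi_M$.

\textit{Relaxation law and shape of the cusp.} Let the gap (\ref{eq:erfc}) be probed by shifting the Fermi level by $\delta\mu$, too quickly for the TLS to follow. Only sites within $F$ of the Fermi level take part in percolation, and on these $g/g_0\le\erfc\sqrt{x/(F+|\delta\mu|)}$. By scaling, a constant DOS $cg_0$ has the threshold $c^{-1/4}$. Therefore
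\begin{equation}
F^4\,\erfc\sqrt{\frac{x}{F+|\delta\mu|}}\ \ge\ 1 .
\label{eq:lower}
\end{equation}

First let $x\ll1$ and $\delta\mu=0$. The map $y\mapsto\varepsilon(y)$ turns the network without TLS into the actual one. It moves each energy by
\[
|\varepsilon|-|y|=\int_0^{|\varepsilon|}d\varepsilon'\,\erf\sqrt{x/\varepsilon'}\le4\sqrt{x|\varepsilon|/\pi}.
\]
The critical network without TLS uses only $|y|\le1$, and each bond has two ends. Together with Eq.~(\ref{eq:lower}) this gives, to leading order in $x$,
\begin{equation}
\frac12\,\frac{A\ell}{\sqrt{\varepsilon_h}}\ \le\ \frac{\xi_c-\xi_M}{\xi_M}\ \le\ 8\,\frac{A\ell}{\sqrt{\varepsilon_h}} .
\label{eq:weak}
\end{equation}
These bounds confirm the logarithmic estimate, Eq.~(14) of Ref.~\onlinecite{BKGV}, up to a numerical factor when $\varepsilon_P\ll\varepsilon_h$.

Now let $x\gg1$. Fix a small $\beta>0$ and put $E=x/[4(1-\beta)\ln x]$. Keep only the sites on the side of the Fermi level opposite to the gap center, at energies between $(E-|\delta\mu|)_+$ and $(E-|\delta\mu|)_++\beta E$. They are at least $E$ away from the center, so their concentration is at least
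\[
\nu=\tilde g\,\beta E\,\erfc\sqrt{x/E}=x^{-3+4\beta+o(1)} .
\]
They percolate with hops of length of order $\nu^{-1/3}=x^{1-4\beta/3+o(1)}$, which is $o(E)$. Hence $F\le(E-|\delta\mu|)_++\beta E+o(E)$.

In particular $F\le x$. Equation (\ref{eq:lower}) and the inequality $\erfc z\le e^{-z^2}$ then give $F+|\delta\mu|\ge x/(4\ln x)$. Since $\beta$ is arbitrary, the two bounds meet. In ordinary units,
\begin{equation}
\begin{split}
T\xi_c&=(E_a-|\delta\mu|)_++o(E_a),\\
E_a&=\frac{\pi A^2\ln^2(t/\tau_{\min})}{4\ln(\varepsilon_P/\varepsilon_h)} .
\end{split}
\label{eq:strong}
\end{equation}
For two-dimensional hopping with three-dimensional clouds, the same argument replaces the 4 by 3.

A strongly aged sample thus leaves the Mott law for nearly activated conduction, and its hopping exponent grows as $\ln^2t/\ln\ln t$. The dip in $\ln\sigma$ becomes a triangular cusp with slopes $\pm1/T$ and a half-width $E_a$ that grows with age. Nearly activated polaronic transport is also known in granular arrays in equilibrium.\cite{IS} Here the activation energy is set by the age of the sample.

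No other history of the same logarithmic length gives a larger exponent, to leading order. By Eq.~(\ref{eq:rest}), at least one side of the window $|\varepsilon|<(1+\beta)E$ holds a concentration of sites not less than $\nu$. The argument above then gives $T\xi_c\le E_a+o(E_a)$.

\textit{Two-dip experiment.} Hold the Fermi level at $\mu_2$ for a time $t_w$ and then at $\mu_1<\mu_2$ for a time $t$, with $\tau_{\min}<t<t_w<\tau_{\max}$. At any temperature,
\begin{equation}
g=g_0\,\cK_1\cK_21,\qquad \ell_1=\ln\frac{t}{\tau_{\min}},\quad\ell_2=\ln\frac{t_w}{t}.
\label{eq:two}
\end{equation}
To first order the two gaps add. The old one stays in place and has an amplitude proportional to $\ln(t_w/t)$, as in Refs.~\onlinecite{KGVB} and \onlinecite{Amir}.

Neither property survives at higher orders. Take the low-temperature limit with $\mu_2-\mu_1\gg\varepsilon_P(\ell_1+\ell_2)$, and put $z=\varepsilon-\mu_2$. The first step of the rule cannot reach $\mu_1$ and moves $z$ to $z-W_1$. The second step misses $\mu_2$ if $W_2<|z-W_1|$. Therefore
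\begin{equation}
\frac{g(\mu_2+z)}{g_0}=\Pr(W_1+W_2<z)+\Pr(W_1-W_2>z).
\label{eq:old}
\end{equation}
The first term and its slope vanish for $z\le0$. The second term has a strictly negative slope everywhere. The minimum therefore lies at $z>0$: the old gap is pushed away from the new Fermi level. The reason is that the sites around $\mu_2$ are now all empty, and the relaxing TLS raise the energy of an empty site.

At $z=0$ we need the probability that $W_1>W_2$, that is, that $|G_1/G_2|<\ell_1/\ell_2$. The ratio of two independent standard Gaussian variables has the Cauchy distribution, so
\begin{equation}
\frac{g(\mu_2)}{g_0}=\frac2\pi\arctan\frac{\ln(t/\tau_{\min})}{\ln(t_w/t)} .
\label{eq:arctan}
\end{equation}
The TLS density, the dipole moment and the dielectric constant have all dropped out. The erasure is not a function of $t/t_w$ alone. For $\ell_2\ll\ell_1$ the remaining depth is $(2/\pi)\ln(t_w/t)/\ln(t/\tau_{\min})$. The familiar logarithm is recovered, but its amplitude falls slowly with age.

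A real scan takes a time $t_s>\tau_{\min}$. It adds a factor $\cK_s$ on the left of Eq.~(\ref{eq:two}), centered at the probing Fermi level, with $\ell_s=\ln(t_s/\tau_{\min})$. It also changes $\ell_1$ to $\ln(t/t_s)$. If $\ell_1$ and $\ell_2$ are small enough for an expansion, then for any $\ell_s$
\begin{equation}
g\simeq g_0\,\cK_s\big[1-\ell_1D(\varepsilon-\mu_1)-\ell_2D(\varepsilon-\mu_2)\big].
\label{eq:dressed}
\end{equation}
The measured dips then add and evolve logarithmically, with a line shape dressed by the faster TLS. Additive logarithmic behavior over a few decades is therefore compatible with a strong polaron effect.

\textit{Estimates.} We use the parameters adopted in Ref.~\onlinecite{BKGV} for indium oxide: $P_0=0.6\times10^{33}$ erg$^{-1}$cm$^{-3}$, $d=2\times10^{-18}$ erg$^{1/2}$cm$^{3/2}$ and $\kappa=10$. The hopping energy there is about 24~K at $T=4.1$~K. Equation (\ref{eq:eP}) gives
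\[
\varepsilon_P\approx20\ \text{mK}\times\ell^2 .
\]
For four decades of relaxation times $\varepsilon_P\approx1.7$~K, and first order is adequate at the hopping energy. For twelve decades, say from $10^{-8}$ to $10^4$~s, $\varepsilon_P\approx16$~K. The first-order DOS is then $0.10g_0$ at the hopping energy and is negative below 20~K. Equation (\ref{eq:erfc}) gives $0.26g_0$ at the hopping energy. The small number of TLS per polaron quoted in Ref.~\onlinecite{BKGV} refers to one unit of $\ln\tau$, and it does not justify first order over the full range.

These numbers show that the higher orders matter, but they are not a fit. With the dipolar coupling cut off at 1~nm, one has $\alpha\approx0.4$ at 4~K, and the bound (\ref{eq:main}) does not certify a numerical accuracy there. Such a film would also lie between the regimes (\ref{eq:weak}) and (\ref{eq:strong}). A comparison with data should keep $T$ and $U_{\max}$ finite in Eq.~(\ref{eq:K}).

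\section{Discussion and conclusion}
\label{sec:concl}

We have obtained the nonequilibrium DOS of the electron-TLS model to all orders in $P_0\ln t$, at any temperature and for any sequence of gate steps. The history is stored in layers of relaxation times, and each layer acts through the operator (\ref{eq:K}). The solution contains the perturbative correction of Ref.~\onlinecite{BKGV} and the collective form of the gap of Ref.~\onlinecite{BSE} as two limits. It also yields the extremal property (\ref{eq:rest}), the long-time hopping exponent (\ref{eq:strong}), the displacement of the old gap, and the erasure law (\ref{eq:arctan}).

The results hold within the model of Sec.~\ref{sec:model}, which omits the Coulomb gap, direct interactions between TLS, and TLS faster than the electrons. The limits are taken in a definite order. The leading-logarithm limit comes first, at fixed $U_{\max}/T$, and the point-dipole and low-temperature limits are taken in the resulting formula. We have not proved an error bound that is uniform as $T\to0$. Equation (\ref{eq:main}) also does not resolve the crossover at $t\sim t_w$, where the remaining memory is smaller than the error bound. Finally, the chemical potential was prescribed. If the gate fixes the charge, $\mu(t)$ must be found from that condition, and the dip plotted against gate voltage will have a different shape.

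The nonadditive effects are best sought at low temperature, with scans fast enough to leave many decades between $t_s$ and $t_w$. The theory then predicts a gap that widens with age, an old gap that drifts away from the new one, and a slow violation of $t/t_w$ scaling. All three are governed by the constant $A$ that sets the initial logarithmic slope. A tunneling measurement of $g(\varepsilon)$ could test Eqs.~(\ref{eq:old}) and (\ref{eq:arctan}) without relying on percolation theory.

\end{document}
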